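\documentclass[aps,twocolumn,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{Locality of the holographic Wilsonian action:\\ large fields, finite $N$ and the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the action obtained by integrating out the UV part of an asymptotically AdS geometry is local, and at what scale. For interacting scalars whose potential has a Hessian bounded below by a stable mass, we show that the flow exists for arbitrarily large fields and is dominated pointwise by a free theory. This gives an exact relation between the radial and energy cut-offs. A stable vacuum with no gapless modes is not enough in general, as we show by an example. At finite $N$, for a lattice-regulated $\phi^4$ theory in AdS at any coupling, locality follows from the single condition that the exact operator dimension exceeds $d/2$. For Einstein gravity we show that every tree-level coupling has a convergent derivative expansion, both around AdS and around black branes.
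\end{abstract}

\maketitle

\section{Introduction}

A Wilsonian effective action is useful because it is local. Once the modes above a scale $\Lambda$ have been removed, the induced interactions have range $1/\Lambda$ and can be organized in a derivative expansion~\cite{WK,Pol}. This property is not automatic. In statistical mechanics, simple renormalization group (RG) transformations can generate long-range interactions for special configurations of the retained variables~\cite{GP,EFS}.

For theories with a gravity dual~\cite{Mal,GKP,Wit}, Faulkner, Liu and Rangamani~\cite{FLR} and Heemskerk and Polchinski~\cite{HP} proposed to obtain the Wilsonian action by integrating out the bulk between the boundary $z=0$ and a surface $z=\ep$. We call this region the slab. What remains of it is an action $S_B$ on the cut-off surface, whose terms correspond to multiple-trace couplings. In~\cite{FLR} the flow of $S_B$ was solved for free fields and applied to the membrane paradigm and to semi-holography. It was expected there that $S_B$ is a Wilsonian action whenever the slab has no gapless modes, and the precise relation between $\Lambda$ and $\ep$ was left open. In~\cite{HP} locality was argued from the gap for propagation along the slab, and the range was estimated by the light travel time across it.

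In this paper we establish this expectation for a wide class of interacting theories, and show that it fails outside that class. Our results are as follows.

\begin{enumerate}
\item Suppose the Hessian of the bulk potential is bounded below by the mass squared of a free field that is stable in the slab. Then the classical flow has no caustics, and $S_B$ is at least as local as it is for that free field, at any amplitude. The scale $\Lambda(\ep)$ is fixed by a zero of one radial function, and it is exact for theories such as $\phi^4$.

\item There is a non-negative quartic potential with a unique vacuum and a gapped slab for which $S_B$ becomes non-local at a finite field, and then non-differentiable.

\item At finite $N$, with a lattice regulator in the bulk, the first result holds without loss. For $\phi^4$ theory no convexity is needed: the absence of gapless modes at zero field implies locality at every field. In AdS it suffices that the exact dimension satisfies $\Delta_\cO>d/2$.

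\item For Einstein gravity, the derivative expansions of all tree-level couplings converge, around any constant cut-off metric, at a scale that does not depend on the number of legs. In AdS this scale is $j_{d/2,1}/\ep$.
\end{enumerate}
Here $j_{\nu,l}$ is the $l$-th positive zero of $J_\nu$.

Previous discussions of locality have been perturbative in the fields or have concerned free fields. Locality of the running brane action in Randall--Sundrum models was discussed in~\cite{LMS,Lew}. The free kernels, whose Bessel denominators already display the scale we find, appear in~\cite{HP,BGL}. A prescription for $\Lambda(\ep)$ was proposed in~\cite{Gro}, multiple-trace couplings were studied in~\cite{LMP,Alb}, and maps to exact RG equations were constructed in~\cite{SS}. For gravity, the light modes were identified in~\cite{NS}, and the nonlinear action was computed at leading order in derivatives in~\cite{CGLW,BHP}. The structure of the formal expansion to higher orders was also described in~\cite{CGLW}; our addition is its convergence and the location of its singularities. Our tools are comparison and correlation inequalities from analysis and statistical mechanics, which we credit where they are used.

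The paper is organized as follows. Sec.~\ref{s:cl} treats classical scalars. Sec.~\ref{s:light} gives the counterexample, and counts the modes that must be retained when the slab has light excitations. Sec.~\ref{s:N} is devoted to finite $N$, and Sec.~\ref{s:grav} to the metric. We conclude in Sec.~\ref{s:con}. The maximum principle and the existence proof used in Sec.~\ref{s:cl} are given in Appendix~\ref{app}.

\section{Locality of the holographic Wilsonian flow}
\label{s:cl}

\subsection{Set-up and the cut-off scale}

We work in Euclidean signature, with a metric
\be
ds^2=g_{zz}\,dz^2+g_{\tau\tau}\,d\tau^2+g_{ii}\,d\vec x^{\,2}.
\ee
Its components depend only on $z$, are smooth and positive for $0<z\le\ep$, and approach $z^{-2}$ as $z\to0$ with power-law corrections. The coordinates $x^a=(\tau,\vec x)$ range over $\mathbb R^d$; a finite temperature corresponds to data periodic in $\tau$. The bulk weight is $e^{-N^2S}$, with
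\be
S=\int_{z<\ep} dz\,d^dx\,\sqrt g\,\Big[\tfrac12(\p\phi)^2+V(\phi)\Big].
\ee
The field $\phi$ may have several components. The potential is smooth, with $V(0)=V'(0)=0$. We call a field normalizable if $|\phi|\le Cz^{d/2}$ uniformly in $x$, which selects the standard quantization.

At large $N$, $S_B[\vp,\ep]$ is the action of the normalizable solution of
\be\label{eom}
\nabla^2\phi=V'(\phi),\qquad \phi(\ep,x)=\vp(x).
\ee
As long as this solution is unique and has no zero modes, varying the end point gives
\be
\Pi\equiv\frac{\delta S_B}{\delta\vp}=p\,\p_z\phi\big|_{z=\ep},\qquad p\equiv\sqrt g\,g^{zz},
\ee
together with the Euclidean form of the flow equation of~\cite{FLR},
\be\label{flow}
\p_\ep S_B=\int d^dx\Big[-\frac{\Pi^2}{2p}+\sqrt g\,\big(\tfrac12 g^{ab}\p_a\vp\,\p_b\vp+V\big)\Big].
\ee
We say that $S_B$ is \emph{local at the scale} $\Lambda$ if, for every $\ka<\Lambda$,
\be\label{local}
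\big|\Pi[\vp](x)-\Pi[\vp'](x)\big|\le C_\ka\, e^{-\ka R}\sup|\vp-\vp'|
\ee
whenever $\vp$ and $\vp'$ agree within a distance $R\ge\ep$ of $x$. The constant $C_\ka$ must not depend on the fields. This condition constrains all multiple-trace couplings at once.

We will compare~\eqref{eom} with a single free field of mass squared $\mu^2(z)$. We take $\mu^2$ to be smooth, and to approach a value $\mu_0^2>-d^2/4$ as $z\to0$ with power-law corrections. Set
\be
\nu=\sqrt{d^2/4+\mu_0^2},\qquad \Delta=d/2+\nu .
\ee
Let $u_\ka(z)e^{\ka\cdot x}$ be the free solution with $u_\ka\sim z^\Delta$, so that
\be\label{rad}
\p_z(p\,\p_zu_\ka)=\sqrt g\,\big(\mu^2-g^{ab}\ka_a\ka_b\big)u_\ka ,
\ee
and define
\be
\cD_\ep=\{\ka\in\mathbb R^d:\ u_\ka(z)>0\ \text{for}\ 0<z\le\ep\}.
\ee
By Sturm theory, $\ka\in\cD_\ep$ exactly when
\be\label{Q}
Q_\ka[w]=\int_0^\ep\! dz\,\Big[p\,|w'|^2+\sqrt g\,(\mu^2-g^{ab}\ka_a\ka_b)|w|^2\Big]
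\ee
is strictly positive on functions that vanish at $z=\ep$. Hence $\cD_\ep$ is open and convex, and it shrinks as $\ep$ grows.

The free slab is stable if $0\in\cD_\ep$. In that case let $\Lambda_t$ and $\Lambda_x$ be the extents of $\cD_\ep$ along the time and space axes. These are the smallest $|\ka|$ along each axis for which $u_\ka(\ep)=0$. Since $Q_\ka$ is linear in $\ka_\tau^2$ and $\vec\ka^{\,2}$, the set $\cD_\ep$ contains the ellipsoid with these semi-axes. We define
\be\label{Lam}
\Lambda(\ep)=\min(\Lambda_t,\Lambda_x).
\ee

\subsection{Comparison with a free field}

Let $\hat u=u_0(z)/u_0(\ep)$. Our assumption on the interactions is that, for some $M\in(0,\infty]$,
\be\label{H}
0\in\cD_\ep,\qquad V''(\phi)\ge\mu^2(z)\quad\text{for }|\phi|\le M\hat u(z),
\ee
where $V''$ is the Hessian matrix. No upper bound on $V''$ is needed.

We use the following maximum principle, proved in Appendix~\ref{app}:
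\begin{quote}
(MP) If $\nabla^2Y\ge\mu^2Y$ and $Y\le Cz^{d/2}$ in the slab, and $Y\le0$ at $z=\ep$, then $Y\le0$ everywhere.
\end{quote}
We also show there that for any smooth bounded $\vp$ with $|\vp|\le M$, equation~\eqref{eom} has a normalizable solution with $|\phi|\le M\hat u$.

Consider first the free field. By (MP), the solution with boundary value $h$ is a convolution $P*h$ with a kernel $P(z,x)\ge0$. The free double-trace coupling is
\be
F(k)=p\,\frac{\p_zu_{ik}}{u_{ik}}\bigg|_{z=\ep}.
\ee
In position space, for $x\neq0$, it equals $-K(x)$, where
\be
K(x)=-p\,\p_zP(z,x)\big|_{z=\ep}\ \ge0 .
\ee

Now let $\phi$ and $\phi'$ be two interacting solutions as above, with boundary values $\vp$ and $\vp'$. Their difference $w=\phi-\phi'$ obeys
\be
\nabla^2w=\mathcal M w,\qquad \mathcal M=\int_0^1\!dt\,V''(\phi'+tw)\ge\mu^2 .
\ee
For $\delta>0$ one has
\be
\nabla^2\sqrt{|w|^2+\delta^2}\ \ge\ \frac{w\cdot\mathcal Mw}{\sqrt{|w|^2+\delta^2}} .
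\ee
Sending $\delta\to0$ gives Kato's inequality~\cite{Kato}, $\nabla^2|w|\ge\mu^2|w|$, in the sense of distributions. Applying (MP) to $Y=|w|-P*|\vp-\vp'|$, we find
\be\label{bulkdom}
|\phi-\phi'|\le P*|\vp-\vp'| .
\ee

In particular the solution is unique. Its linearization has no zero modes, by the same argument. For compactly supported $\vp$ the action is finite, because~\eqref{bulkdom} with $\vp'=0$ gives decay like $z^\Delta$ at the boundary and exponential decay in $x$. So~\eqref{flow} holds without caustics throughout the range~\eqref{H}.

If $\vp=\vp'$ near $x$, both sides of~\eqref{bulkdom} vanish at $(\ep,x)$. Comparing their normal derivatives gives
\be\label{dom}
\big|\Pi[\vp](x)-\Pi[\vp'](x)\big|\le\int d^dy\,K(x-y)\,|\vp-\vp'|(y).
\ee
Thus the full nonlinear action is dominated by the free double-trace kernel, with unit coefficient.

It remains to find the range of $K$. Take $\ka\in\cD_\ep$, and a function $0\le h\le e^{\ka\cdot x}$ with compact support in $|x|\ge\ep$. By (MP),
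\be
0\le P*h\le e^{\ka\cdot x}\,u_\ka(z)/u_\ka(\ep).
\ee
Since $P*h$ vanishes on the cut-off surface near $x=0$, the boundary gradient estimate~\cite{GT} bounds its normal derivative there independently of $h$. Therefore
\be\label{tail}
\int_{|x|>\ep}d^dx\,K(x)\,e^{\ka\cdot x}<\infty\qquad\text{for }\ka\in\cD_\ep .
\ee
Conversely, $F(i\ka)$ diverges as $\ka$ reaches the boundary of $\cD_\ep$, where $u_\ka(\ep)=0$. The part of the kernel at $|x|\le\ep$ contributes an entire function to $F$. So the integral~\eqref{tail} must diverge for $\ka$ outside the closure of $\cD_\ep$.

Using~\eqref{tail} in finitely many directions, we obtain~\eqref{local} from~\eqref{dom}. We conclude that \emph{under~\eqref{H}, $S_B$ is local at the scale~\eqref{Lam}}. If $V''(0)=\mu^2$, then~\eqref{dom} is saturated by small fields, and no larger scale is possible.

\subsection{Derivative expansion of the multiple-trace couplings}
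\label{s:der}

The applications in~\cite{FLR} rest on expanding $S_B$ at low frequency and momentum. The same scale controls this expansion for every coupling.

Let $\bar\phi(z)$ be the solution for a constant $\vp$ with $|\vp|<M$. Add to $\vp$ plane waves with amplitudes $t_i$ and complex momenta $k_i$, for $i=1,\dots,n-1$. For a subset $I$ write $k_I=\sum_{i\in I}k_i$, and let $w_I(z)e^{ik_I\cdot x}$ be the coefficient of $\prod_{i\in I}t_i$ in the solution. Then
\be\label{tree}
\Big[-\frac1{\sqrt g}\p_z\,p\,\p_z+g^{ab}k_{Ia}k_{Ib}+V''(\bar\phi)\Big]w_I=s_I .
\ee
The source $s_I$ is a sum of products of at least two $w_{I'}$ with $I'\subsetneq I$, with bounded coefficients. For $|I|\ge2$ we have $w_I(\ep)=0$. The $n$-trace coupling is $p\,w_I'(\ep)$ for $I=\{1,\dots,n-1\}$.

We solve~\eqref{tree} in the Hilbert space with norm squared $\int dz\,(p|w'|^2+\sqrt g|w|^2)$. Its elements are bounded by $Cz^{d/2}$, so their products are square integrable and are admissible sources. The real part of the quadratic form in~\eqref{tree} is at least $Q_\ka$, with $\ka=\operatorname{Im}k_I$. For $\ka\in\cD_\ep$ this is coercive, since $Q_\ka$ stays positive when $\mu^2$ is lowered by a small constant. The Lax--Milgram theorem then gives an inverse which is analytic in $k_I$.

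By induction, the coupling is analytic wherever $\operatorname{Im}k_I\in\cD_\ep$ for all $I$. Let $k_n=-\sum_{i<n}k_i$. Momentum conservation implies $|k_I|\le\frac12\sum_{i\le n}|k_i|$. The derivative expansion of the $n$-trace coupling therefore converges for
\be\label{conv}
\sum_{i=1}^n|k_i|<2\Lambda(\ep).
\ee
The momenta are complex, so this includes real Lorentzian frequencies.

\subsection{Some examples}

In pure AdS with constant $\mu^2$ we have $u_\ka\propto z^{d/2}J_\nu(|\ka|z)$, and
\be\label{ads}
\Lambda(\ep)=j_{\nu,1}/\ep .
\ee
For $V=\frac12m^2\phi^2+\lambda\phi^4$ with $m^2>-d^2/4$, we can take $\mu^2=m^2$ and $M=\infty$. Then~\eqref{ads} is the exact scale for every $\lambda\ge0$ and at every amplitude. For an arbitrary potential whose Hessian at the origin lies above the Breitenlohner--Freedman bound, \eqref{H} holds for some finite $M$.

In the standard quantization, the boundary theory action is the Legendre transform of $S_B$ after a counter-term $\frac c2\int\vp^2$ has been added~\cite{FLR}. Its derivative with respect to $\cO$ is, up to a sign, the solution $\vp[\cO]$ of
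\be
\Pi[\vp]+c\,\vp=\cO .
\ee
Suppose $M=\infty$ and $F(0)+c>0$. The Robin version of (MP) in Appendix~\ref{app} replaces~\eqref{bulkdom} by
\be
\big|\vp[\cO]-\vp[\cO']\big|\le K_c*|\cO-\cO'| ,
\ee
where $K_c\ge0$ has Fourier transform $1/(F+c)$. The Legendre transform is thus local as well, at the scale where $F(i\ka)+c$ first vanishes. In AdS, with the usual counter-term $c=-(d-\Delta)\ep^{-d}$, one finds $F+c\propto J_{\nu-1}(|\ka|\ep)/J_\nu(|\ka|\ep)$. The scale is then $j_{\nu-1,1}/\ep$.

\section{Light modes in the UV region and semi-holography}
\label{s:light}

Light modes can enter the slab in two ways. They can be induced by the field on the cut-off surface, or they can be present already in the background. We consider these in turn.

\subsection{A stable vacuum with a non-local action}

Consider two fields in pure AdS, with
\be\label{ban}
V=\tfrac12m^2\big[(\phi-\chi^2)^2+\chi^2\big],\qquad m^2>0 .
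\ee
The potential is non-negative, and the origin is its only critical point. Both fields have mass $m$ there, so the slab has the gap~\eqref{ads}. We define $S_B$ as the minimum of the action, which is what dominates the path integral at large $N$.

For constant boundary data $(\phi,\chi)=(M,0)$, one solution is $\bar\phi=M(z/\ep)^\Delta$, $\chi=0$. Write $\phi=\bar\phi+\eta$ with $\eta(\ep,x)=0$. The equation of motion of $\bar\phi$ gives the exact identity
\begin{align}\label{id}
S-S[\bar\phi,0]&=\frac12\int\!\sqrt g\,\big[(\p\eta)^2+m^2(\eta-\chi^2)^2\big]\nonumber\\
&+\frac12\int\!\sqrt g\,\big[(\p\chi)^2+m^2(1-2\bar\phi)\chi^2\big].
\end{align}
The second line is the action of a free field with $\mu^2(z)=m^2(1-2\bar\phi)$. Its normalizable solution at zero momentum is
\be
z^{d/2}J_{2\nu/\Delta}\Big(\tfrac2\Delta\sqrt{2m^2M}\,(z/\ep)^{\Delta/2}\Big).
\ee
This is positive throughout the slab precisely when $M<M_c$, where
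\be
M_c=\frac{\Delta^2}{8m^2}\,j_{2\nu/\Delta,1}^{\,2}.
\ee

For $0<M<M_c$, the solution $(\bar\phi,0)$ is therefore the global minimum. Now turn on a small boundary value $t\chi_0$ for $\chi$. Dropping the first line of~\eqref{id} gives a lower bound on $S_B$, and setting $\eta=0$ gives an upper bound. The two agree up to $O(t^4)$. So the double-trace coupling of $\chi$ is exactly that of the free field above. Its scale~\eqref{Lam} tends to zero as $M\to M_c$. Hence \emph{\eqref{local} fails for every $\ka>0$}, even if we only allow fields of size up to $M_c$.

For $M>M_c$, place the theory on a torus. Gradients in $x$ only raise the action, so the minimum for data $(M,0)$ is attained by fields that depend on $z$ alone. It exists because $V\ge0$ and the kinetic term is coercive by Hardy's inequality. The second line of~\eqref{id} now has a negative direction, so the minimizer has $\chi\not\equiv0$, and minimizers come in pairs $\pm\chi$. Given $\phi$ and $\chi^2$, the equation for $\chi$ is linear, and $\chi(\ep)=0$. Thus $\pi=p\,\chi'(\ep)$ cannot vanish. Perturbing the two minimizers, we obtain
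\be
S_B[M,t\chi_0]\le S_B[M,0]-\Big|\,t\,\pi\!\int\! d^dx\,\chi_0\Big|+O(t^2).
\ee
The action has a cusp, and there is no expansion in multiple-trace operators around this configuration.

This is a holographic version of the mechanism of Griffiths and Pearce~\cite{GP,EFS}. The integrated-out region undergoes a phase transition driven by the retained field. The absence of gapless modes in the vacuum does not exclude it, so some condition on the interactions is necessary.

\subsection{How many modes must be retained}

Suppose now that $V''\ge\mu^2(z)$ at all fields, but that the $\ka$ of interest lies outside $\cD_\ep$. We also allow $\cD_\ep$ to be empty. The semi-holographic prescription~\cite{FP,FLR} is to keep the light modes as extra fields. This can be done at the nonlinear level.

Let $\zeta_1<\dots<\zeta_n$ be the zeros of $u_\ka$ in $(0,\ep]$. Choose $z_1$ slightly below $\zeta_1$. The solution of~\eqref{rad} that vanishes at $z_1$ has its next zero slightly below $\zeta_2$. Choose $z_2$ slightly below that zero, and continue. The surfaces $z_1,\dots,z_n$ divide the slab into $n+1$ layers, and $Q_\ka$ is strictly positive on each of them.

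We keep the fields on these surfaces and integrate out only the interiors of the layers. The argument of Sec.~\ref{s:cl} applies to each layer, with $u_\ka$ replaced by any solution that is positive on it. The resulting action, a functional of $\vp$ and $n$ further copies of $\phi$, obeys~\eqref{dom} with kernels satisfying~\eqref{tail}.

The number $n$ cannot be reduced, even for a single free field. The $n$ pieces of $u_\ka$ between $0,\zeta_1,\dots,\zeta_n$ span a space on which $Q_\ka=0$. If fewer than $n$ linear functionals of the radial profile are retained, some non-zero element of this space is annihilated by all of them. A mode at or below the scale $\ka$ has then been integrated out.

As an application, let the cut-off approach a non-degenerate horizon $z_h$ of temperature $T$, and take $\ka=(\omega,\vec0)$. In terms of $r=\int_0^zdz\sqrt{g_{zz}/g_{\tau\tau}}$ and $g_{ii}^{(d-1)/4}u_\ka$, equation~\eqref{rad} is a Schr\"odinger equation with energy $\omega^2$ whose potential decays exponentially at large $r$. Counting zeros gives, in Schwarzschild coordinates,
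\be
n=\frac{\omega\,r(\ep)}{\pi}+O(1)=\frac{\omega}{4\pi^2T}\ln\frac1{z_h-\ep}+O(1).
\ee
A loss of locality near the horizon was noticed for vector fields in~\cite{FLR}. For scalars we see that it can be repaired at any finite distance from the horizon, at the cost of logarithmically many extra fields on the membrane.

\section{Quantum bulk fields: locality at finite $N$}
\label{s:N}

To include bulk loops we regulate the path integral on a lattice. The sites are $X=(z_X,x_X)$, with cell volumes $\Omega_X$ and bond strengths $J_{XY}\ge0$, and
\be
S=\frac12\sum_{\vev{XY}}J_{XY}|\phi_X-\phi_Y|^2+\sum_X\Omega_XV(\phi_X).
\ee
Let $\cU$ be any finite set of sites with $z<\ep$. The other sites with $z<\ep$ are set to zero, and the sites with $z\ge\ep$ carry the retained field $\vp$. We define
\be
e^{-N^2S_B[\vp]}=\int\prod_{X\in\cU}d\phi_X\;e^{-N^2S_\cU},
\ee
where $S_\cU$ consists of the terms that involve a site of $\cU$. All our bounds will be uniform in $\cU$.

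Apart from an on-site term, $\vp$ enters through the source $h_X=\sum_cJ_{Xc}\vp_c$, where $c$ runs over retained sites. For $c\ne c'$ we therefore have
\be\label{hess}
\frac{\p^2S_B}{\p\vp_c\,\p\vp_{c'}}=-\sum_{X,Y\in\cU}J_{cX}\,G^h_{XY}\,J_{Yc'},
\ee
where
\be
G^h_{XY}=\frac{\p\vev{\phi_X}_h}{\p h_Y}=N^2\vev{\phi_X\phi_Y}_{h,\rm conn}.
\ee
Locality thus follows if $G^h$ decays exponentially, uniformly in $h$. We allow arbitrary $h$, which also covers sources at the AdS boundary.

\subsection{Convex potentials}

Suppose $V''\ge\mu^2$ at all fields, for any number of components. Let $A$ be the matrix of the free action on $\cU$, and assume it is positive definite. Its off-diagonal entries are non-positive, so $e^{-tA}$ and $A^{-1}$ have non-negative entries.

We use a coupling form of the Helffer--Sj\"ostrand argument~\cite{HS}. Run the Langevin equation
\be
d\phi=-\nabla S_\cU\,dt+\sqrt2\,N^{-1}dW
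\ee
for two sources $h$ and $h'$, with the same noise and the same initial data. The noise cancels in the difference $w$, and
\be
\frac d{dt}|w_X|\le-\sum_YA_{XY}|w_Y|+|h_X-h'_X| .
\ee
Hence $|w(t)|\le A^{-1}|h-h'|$ at all times. The action is uniformly convex, so each copy relaxes to its Gibbs measure. It follows that
\be
\big|\vev{\phi_X}_h-\vev{\phi_X}_{h'}\big|\le\sum_Y(A^{-1})_{XY}|h_Y-h'_Y| .
\ee
This is the lattice form of~\eqref{bulkdom}, and with~\eqref{hess} it gives~\eqref{dom}. No constant has been lost, at any $N$ or any lattice spacing.

\subsection{Non-convex potentials}

Convexity of the bare potential is a strong condition in a quantum theory, since the mass counter-term of $\phi^4$ is large and negative. We now drop it. Consider one real field with an even potential, growing faster than quadratically, such that $V'$ is convex for $\phi\ge0$. This includes
\be
V=\tfrac12m_0^2\phi^2+\lambda\phi^4,\qquad\lambda>0,
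\ee
with $m_0^2$ of either sign and any size.

Write $G=G^{h=0}$. We use three known inequalities for such ferromagnets.
\begin{itemize}
\item[(a)] Increasing functions of $\phi$ have non-negative covariance~\cite{FKG}.
\item[(b)] At $h=0$, every moment $\vev{\phi_{X_1}\cdots\phi_{X_n}}$ is non-negative and increases when $\cU$ is enlarged~\cite{Gin}.
\item[(c)] For every source $h$, with arbitrary signs,
\be\label{dss}
0\le G^h_{XY}\le G_{XY}.
\ee
\end{itemize}
The last inequality is due to Ding, Song and Sun~\cite{DSS}, whose proof covers $\phi^4$. It was extended to the class above in~\cite{ABBD,Ho}, and was applied to the flat-space Polchinski flow in~\cite{BD}.

By~\eqref{hess} and~\eqref{dss}, $S_B$ is least local at $\vp=0$. The exact cut-off scale is therefore the decay rate of $G$, i.e., the mass gap of the quantum slab at zero field. We need to show that this rate is positive.

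We formulate the absence of gapless modes as a bound on the susceptibility of every normalized mode:
\be\label{chi}
\|G\|\le\chi_*\qquad\text{for all }\cU,
\ee
where $\|\cdot\|$ is the operator norm on $\ell^2(\cU)$. Let $\bar J=\sup_X\sum_YJ_{XY}$, and let $\ell$ be the largest value of $|x_X-x_Y|$ on a bond in the slab. We take both to be finite.

Choose a subset $\cA\subset\cU$ that contains $X$ but not $Y$. Let $f$ be the expectation value of $\phi_X$ with the fields outside $\cA$ held fixed. By (c) and (b), for $Z'\notin\cA$,
\be
\frac{\p f}{\p\phi_{Z'}}\le a_{Z'}\equiv\sum_{Z\in\cA}G_{XZ}J_{ZZ'} .
\ee
So $\sum a_{Z'}\phi_{Z'}-f$ is increasing, and by (a) it is positively correlated with $\phi_Y$. This gives Simon's inequality~\cite{Sim},
\be\label{simon}
G_{XY}\le\sum_{Z\in\cA,\;Z'\notin\cA}G_{XZ}\,J_{ZZ'}\,G_{Z'Y}.
\ee

We turn this into exponential decay by a weighted estimate in the style of Combes and Thomas~\cite{CT}. A similar passage from $\ell^2$ bounds to decay was made for percolation in~\cite{Hut}. Fix a point $x_0$, and define
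\be
\theta_X=\ka|x_X-x_0|,\qquad \tilde G_{XY}=e^{\theta_Y-\theta_X}G_{XY}.
\ee
If $\theta_Y>\theta_X$, apply~\eqref{simon} to $\cA=\{\theta\le t\}$, multiply by $e^{t-\theta_X}$, and integrate over $\theta_X<t<\theta_Y$. A bond $ZZ'$ contributes only when $\theta_Z\le t<\theta_{Z'}$. We obtain, entry by entry,
\be
\tilde G\le G+\tilde G\,W\,G,\qquad W_{ZZ'}=J_{ZZ'}\big(e^{\theta_{Z'}-\theta_Z}-1\big)_+ .
\ee
For $\theta_Y\le\theta_X$ the same inequality holds trivially.

All entries are non-negative, and $\|W\|\le\bar J(e^{\ka\ell}-1)$. Since $\cU$ is finite, we can take norms and solve for $\|\tilde G\|$:
\be
\|\tilde G\|\le C_\ka\equiv\frac{\chi_*}{1-\chi_*\bar J(e^{\ka\ell}-1)},
\ee
provided the denominator is positive. Setting $x_0=x_X$, we arrive at
\be\label{main}
0\le G^h_{XY}\le C_\ka\,e^{-\ka|x_X-x_Y|}
\ee
for every $h$ and every $\ka<\Lambda_*$, where
\be\label{Lstar}
\Lambda_*=\frac1\ell\,\ln\Big(1+\frac1{\chi_*\bar J}\Big).
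\ee
Thus \emph{for these theories the absence of gapless modes implies locality, in any geometry and at any coupling, field and $N$}. This is the expectation of~\cite{FLR}.

We can also remove the restriction to finite $\cU$. For $\vp$ of finite support, $e^{-N^2(S_B[\vp]-S_B[0])}$ is an on-site factor times $\vev{e^{N^2h\cdot\phi}}_0$. By (b), each moment in the expansion of this average increases with $\cU$. By~\eqref{dss} and~\eqref{chi}, the sum of the absolute values of the terms is at most $e^{N^2\chi_*\|h\|^2/2}$. So $S_B[\vp]-S_B[0]$ and its derivatives converge as $\cU$ fills the slab. The limit does not depend on how it is taken, and it obeys the same bounds.

\subsection{Locality from the operator dimension}

In AdS, condition~\eqref{chi} follows from boundary data. Take any lattice whose sites are separated by at least a fixed geodesic distance, and whose bonds have bounded length and strength. Then $\bar J$ is finite and $\ell\le C\ep$. Suppose that the vacuum correlator, computed on any finite part of the whole lattice, satisfies
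\be\label{vac}
N^2\vev{\phi_X\phi_Y}\le C\,e^{-\Delta_\cO\,\sigma(X,Y)},\qquad \Delta_\cO>d/2 ,
\ee
where $\sigma$ is the geodesic distance. This is the statement that the exact dimension of the dual operator, with all loops included, exceeds $d/2$. It applies in particular to $G$.

We have $e^{-\sigma}\le 2z_Xz_Y/(z_X^2+z_Y^2+|x_X-x_Y|^2)$. Bounding the sum over sites by an integral,
\begin{align}
&\sum_YG_{XY}\Big(\frac{z_Y}{z_X}\Big)^{d/2}\nonumber\\
&\qquad\le C\int\frac{dz\,d^dx}{z^{d+1}}\,z^{d/2}\Big(\frac z{1+z^2+x^2}\Big)^{\Delta_\cO}.
\end{align}
The integral converges precisely for $\Delta_\cO>d/2$. The Schur test then gives~\eqref{chi}, with $\chi_*$ independent of $\ep$. Therefore \emph{\eqref{vac} alone implies that $S_B$ is local at a scale of at least $c_*/\ep$}, with $c_*>0$ independent of $\ep$.

This also shows, in boundary terms, that only short-distance physics has been integrated out. Let $m_X[\vp]=\vev{\phi_X}_h$ be the part of $\phi_X$ that is determined by the retained field. Averaging over $\vp$ in the full theory gives
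\be\label{split}
\vev{\phi_X\phi_Y}=\vev{m_X\,m_Y}+N^{-2}\vev{G^h_{XY}} .
\ee
For $|x_X-x_Y|>4(\ep+\ell)$, apply~\eqref{simon} twice, to cylinders of radius $\ep+\ell$ around $x_X$ and around $x_Y$. On the wall of the first cylinder, $G_{XZ}\le C(z_Xz_Z/\ep^2)^{\Delta_\cO}$. This has $\ell^2$ norm at most $C(z_X/\ep)^{\Delta_\cO}$, because $2\Delta_\cO>d$. The same holds for the second cylinder, and the factor between the two walls is controlled by $\|\tilde G\|$. Hence, for a fixed $c<c_*$,
\be
0\le G^h_{XY}\le C\Big(\frac{z_Xz_Y}{\ep^2}\Big)^{\Delta_\cO}e^{-c|x_X-x_Y|/\ep}.
\ee
The prefactor is the one removed in defining $\cO\propto z^{-\Delta_\cO}\phi$ near the boundary. So the correlator of $\cO$ is reproduced by the retained field, up to an error $C\ep^{-2\Delta_\cO}e^{-c|x|/\ep}$, however close to the boundary the operators are inserted.

\section{The metric}
\label{s:grav}

The Einstein action is not convex, and for the metric we work order by order, as in Sec.~\ref{s:der}. Following~\cite{HP}, we fix the gauge
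\be
ds^2=z^{-2}\big(dz^2+\gamma_{ab}(z,x)\,dx^adx^b\big),\qquad\gamma(0,x)=\mathbf 1 ,
\ee
with $d\ge2$, and do not impose the constraints in the slab. This amounts to retaining the light modes of~\cite{NS,CGLW}, whose equations of motion are the constraints.

With $\Theta=\gamma^{-1}\p_z\gamma$, the remaining Einstein equations are
\begin{align}\label{ein}
\Theta'-\frac{d-1}z\,\Theta&=2\,\mathrm{Ric}-\frac R{d-1}-\frac12\,\Theta\tr\Theta\nonumber\\
&\quad+\frac{(\tr\Theta)^2-\tr\Theta^2}{4(d-1)} ,
\end{align}
where $\mathrm{Ric}$ and $R$ are built from $\gamma$. The derivative $\delta S_B/\delta\gamma$ is the Brown--York momentum at $z=\ep$. It is an algebraic function of $\gamma(\ep)$ and $\gamma'(\ep)$.

\subsection{Expansion around a constant cut-off metric}

The solutions of~\eqref{ein} that do not depend on $x$ were found in~\cite{CGLW}. They are labelled by a number $a$ and a traceless symmetric matrix $b$, with $|b|^2=\tr b^2$:
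\be\label{hom}
\bar\gamma=(\rho_+\rho_-)^{2/d}\exp\Big(\alpha\,\frac b{|b|}\ln\frac{\rho_+}{\rho_-}\Big).
\ee
Here $\rho_\pm=1+(a\pm|b|)z^d$ and $\alpha=2\sqrt{(d-1)/d}$. The family includes the black brane, with the cut-off anywhere outside the horizon.

Every constant positive-definite cut-off metric arises exactly once~\cite{CGLW}. If $L$ is the traceless part of $\ln\bar\gamma(\ep)$, then
\begin{align}\label{inv}
1+a\,\ep^d&=\big(\det\bar\gamma(\ep)\big)^{1/4}\cosh\frac{|L|}{2\alpha},\nonumber\\
b\,\ep^d&=\big(\det\bar\gamma(\ep)\big)^{1/4}\,\frac L{|L|}\,\sinh\frac{|L|}{2\alpha}.
\end{align}
Both this map and its inverse are smooth.

Multiplying~\eqref{ein} by $\gamma$, we can write it as
\be
D\gamma\equiv\gamma''-\frac{d-1}z\,\gamma'=\mathcal N[\gamma].
\ee
Each term in $\mathcal N$ either contains two $x$-derivatives or is quadratic in $\gamma'$. Expand around $\bar\gamma$ in plane waves. The coefficients $h_I(z)$ obey
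\be\label{gtree}
\big[D-\mathcal N_1(k_I)\big]h_I=s_I ,
\ee
where $\mathcal N_1$ is the linearization of $\mathcal N$, and $s_I$ is polynomial in the momenta and in the lower coefficients and their first derivatives.

Let $E$ be the Banach space of matrix functions with $h(0)=0$ and $z^{1-d}h'$ continuous on $[0,\ep]$. Since $\bar\gamma'=O(z^{d-1})$, every term in $\mathcal N_1h$ and in $s_I$ is $O(z^d)$ or $O(z^{2d-2})$. Now $Dh=s$ is equivalent to $(z^{1-d}h')'=z^{1-d}s$, and the right-hand side is bounded for such sources. By the Arzel\`a--Ascoli theorem, $D^{-1}\mathcal N_1(k)$, defined with $h(\ep)=0$, is a compact operator on $E$. It is polynomial in $k$. So~\eqref{gtree} has a unique solution, analytic in the momenta, unless its homogeneous version has a non-zero solution in $E$ with $h(\ep)=0$.

At $k=0$ there is no such zero mode. A homogeneous solution in $E$ obeys a Volterra equation, and is fixed by the value of $z^{1-d}h'$ at $z=0$. Since $\bar\gamma=\mathbf 1+(4a/d+2\alpha b)z^d+\dots$, it must be a variation of~\eqref{hom} with respect to $(a,b)$. By~\eqref{inv}, no non-zero variation vanishes at $z=\ep$.

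Invertibility is an open condition. Hence $\Lambda_g$, the infimum of $|k|$ over complex momenta that admit a zero mode, is positive. By induction on $|I|$, \emph{the derivative expansion of the $n$-point gravitational coupling converges for $\sum_i|k_i|<2\Lambda_g$, for every $n$ and around every constant cut-off metric}.

\subsection{The exact scale in AdS}

For $\bar\gamma=\mathbf 1$, the operator $\mathcal N_1$ is a matrix that does not depend on $z$:
\begin{align}
(\mathcal N_1h)_{ab}&=k^2h_{ab}-k_a(hk)_b-k_b(hk)_a+k_ak_b\tr h\nonumber\\
&\quad-\frac{\delta_{ab}}{d-1}\big(k^2\tr h-k\cdot hk\big).
\end{align}
It multiplies transverse traceless tensors by $k^2$, annihilates $k_a\xi_b+k_b\xi_a$, and maps $\delta_{ab}$ to $(d-2)k_ak_b$. For $k^2\neq0$ these tensors span the whole space, so
\be
\mathcal N_1^2\,(\mathcal N_1-k^2)=0 .
\ee
By continuity this holds for all complex $k$. The only possible eigenvalues of $\mathcal N_1$ are thus $0$ and $k^2$.

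The Dirichlet eigenfunctions of $D$ are $z^{d/2}J_{d/2}(j_{d/2,l}z/\ep)$, with eigenvalues $-j_{d/2,l}^2/\ep^2$. Putting $\mathcal N_1$ in triangular form, we see that a zero mode requires $k^2$ to equal one of these eigenvalues. Therefore every tree-level coupling is meromorphic, with poles only at
\be
k_I^2=-j_{d/2,l}^2/\ep^2 .
\ee
The vector and scalar components produce no singularities at any order, although they are off shell. For $d\ge3$ we find
\be
\Lambda_g=j_{d/2,1}/\ep .
\ee
For $d=2$ the matrix $\mathcal N_1$ vanishes, and there are no poles.

\section{Conclusions and discussions}
\label{s:con}

We have shown that integrating out geometry produces a local action for interacting scalars, non-perturbatively in the field and in $1/N$, under either of two conditions. The first is a lower bound on the Hessian of the potential. The second, for potentials of $\phi^4$ type, is the absence of gapless modes, which in AdS follows from $\Delta_\cO>d/2$. The potential~\eqref{ban} shows that the second condition does not extend to general theories with several fields. For the metric we obtained convergent derivative expansions at every order in the amplitude.

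Several questions remain. Our non-perturbative results assume a fixed background, and those for gravity are at tree level and do not address the sum over the number of legs. For non-convex potentials, the inequality~\eqref{dss} is uniform in the lattice spacing, but the lower bound~\eqref{Lstar} on the scale is not. It would be valuable to have a bound on $\Lambda\ep$ that survives the continuum limit. Finally, we have characterized the radial cut-off by its scale and by its effect on boundary correlators. We have not constructed the corresponding regulator in terms of the microscopic fields of a gauge theory, which is the problem posed in~\cite{HP}.

\appendix

\section{Maximum principle and existence of solutions}
\label{app}

We use standard elliptic estimates and Schauder's fixed point theorem, for which see~\cite{GT}. Throughout, $0\in\cD_\ep$.

\subsection{Maximum principle}

Let $Y$ be continuous and locally in $H^1$ up to the cut-off surface, with $Y\le Cz^{d/2}$ and $\nabla^2Y\ge\mu^2Y$ in the weak sense. At $z=\ep$ assume either the Dirichlet condition $Y\le0$, or the Robin condition $p\,\p_zY+cY\le0$ with $F(0)+c>0$. We show that $Y\le0$.

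Choose $\ka\in\cD_\ep$ with all components small and positive, and a small $\delta>0$. Define
\be
\beta=u_\ka(z)\Big(1+\delta\int_z^\ep\frac{dz'}{p\,u_\ka^2}\Big)\prod_a\cosh(\ka_ax^a).
\ee
This is a positive solution of $\nabla^2\beta=\mu^2\beta$. It behaves as $z^{d/2-\nu}$ near the boundary and grows as $|x|\to\infty$. In the Robin case we take $\ka$ and $\delta$ small enough that $p\,\p_z\beta+c\beta>0$ at $z=\ep$.

Put $y=Y/\beta$. For any $\eta>0$, the function $\zeta=(y-\eta)_+$ vanishes near $z=0$ and at large $|x|$. Testing the inequality for $Y$ against $\beta\zeta$, and using the equation for $\beta$, gives
\be
\int\!\sqrt g\,\beta^2(\p\zeta)^2+\int_{z=\ep}\!\beta\,(p\,\p_z\beta+c\beta)\,y\,\zeta\le0 .
\ee
The surface term is zero in the Dirichlet case and non-negative in the Robin case. So $\zeta=0$ for every $\eta>0$, and $Y\le0$. The same proof works in a bounded part of the slab if $Y\le0$ on its other faces.

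\subsection{Existence}

We may replace $M$ by $\sup|\vp|$, so that it is finite. Consider the region $\mathcal B_j=\{1/j<z<\ep,\ |x|<j\}$, with boundary values $\vp(x)\hat u(z)$ on all its faces. For a continuous $\psi$ with $|\psi|\le M\hat u$, solve the linear problem
\be
\nabla^2\phi=\mathcal M_\psi\,\phi,\qquad\mathcal M_\psi=\int_0^1dt\,V''(t\psi)\ge\mu^2 .
\ee
It is coercive because $0\in\cD_\ep$. Kato's inequality and the maximum principle, applied to $|\phi|-M\hat u$, give $|\phi|\le M\hat u$.

The map $\psi\mapsto\phi$ therefore sends a closed convex set of continuous functions to itself. It is continuous and compact by the H\"older estimates, so it has a fixed point. Since $\mathcal M_\phi\,\phi=V'(\phi)$, the fixed point solves~\eqref{eom} in $\mathcal B_j$.

The bound $|\phi|\le M\hat u$ does not depend on $j$. By local elliptic estimates, a subsequence converges as $j\to\infty$ to a solution on the whole slab, which is smooth up to $z=\ep$ and obeys the same bound.

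For the Robin problem $\Pi+c\vp=\cO$, with $\cO$ smooth and bounded, we take zero data on the other faces of $\mathcal B_j$. The argument is then unchanged, with $M$ replaced by $\sup|\cO|/(F(0)+c)$.

\end{document}
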